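\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{On sums of four idempotent operators on a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
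\maketitle

\begin{abstract}
Pearcy and Topping proved that every operator on an infinite-dimensional Hilbert space is a sum
of five idempotents. We give necessary and sufficient conditions for four to be enough, for all
operators except the finite rank perturbations of scalars and the compact perturbations of $I$ and $3I$.
The difficult case is $(2\pm\frac2n)I+K$, where $K$ is an arbitrary compact operator.
There, the only obstructions come from the traces, possibly singular, on the ideal generated by $K$,
and they amount to one estimate on the singular value decomposition of $K$.
\end{abstract}

\section{Introduction}

Throughout, $H$ is a separable infinite-dimensional complex Hilbert space and $\calB(H)$ is its algebra
of bounded operators. We write $\lambda$ for $\lambda I$. An idempotent is an operator $P$ with $P^2=P$;
it need not be self-adjoint. An operator is called \textbf{thin} when it is the sum of a scalar and a compact operator.

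Hartwig and Putcha \cite{HP} described the matrices that are sums or differences of two idempotents, and
de Seguins Pazzis \cite{dSP} extended this to all coefficients and all fields.
On $H$, the problem is open only for short sums, since every operator is a sum of five idempotents \cite{PT}
(see \cite{Wu} for a survey). Four are not always enough: a scalar $\lambda$ is a sum of four idempotents iff
$\lambda=2$ or $\lambda=2\pm\frac2n$ for an integer $n\geq 1$ (see \cite{RS}, and \cite{BES} for zero sums).
Rabanovich \cite{R} then considered $(2\pm\frac2n)+K$ with $K$ compact. He obtained decompositions when $K$ is
a direct sum of $n$ operators that add up to zero, and for some $K$ of finite rank.

Our aim is to treat arbitrary compact operators $K$. The answer involves the following notion.

\begin{Def}\label{gentrace}
Let $K$ be compact of infinite rank, with singular values $s_1\geq s_2\geq\cdots>0$, and let $(e_j)$ be an
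orthonormal sequence with $(K^*K)^{1/2}e_j=s_je_j$. A complex number $r$ is a \textbf{generalized trace} of $K$ when
$$\sum_{i=1}^j\langle Ke_i,e_i\rangle=r+O(j\,s_{j+1})\qquad(j\to\infty).$$
\end{Def}

\noindent By Proposition \ref{equiv} below, this does not depend on the choice of $(e_j)$. It means that $K$ is congruent to
$r$ times a rank one projection, modulo the commutators $[B,X]$ with $X$ in the non-closed ideal generated by $K$.
An operator may have no generalized trace, exactly one, or all complex numbers as generalized traces.

\vskip 2mm
Here is our main result.

\begin{theo}\label{main}
Let $T\in\calB(H)$. Assume that $T$ is not a finite rank perturbation of a scalar, and that neither $T-1$ nor $T-3$ is compact.
Then $T$ is a sum of four idempotents iff one of the following conditions holds:
\begin{enumerate}[(i)]
\item $T$ is not thin.
\item $T-2$ is compact.
\item $T=\lambda+K$, where $\lambda=2\pm\frac2n$ for some integer $n\geq3$, and $K$ is a compact operator that has a
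generalized trace in $\Z+\lambda\Z$.
\end{enumerate}
\end{theo}

\noindent The necessary conditions also hold in the cases that Theorem \ref{main} leaves out:

\begin{theo}\label{nec}
Let $\lambda\neq2$ and let $K\neq 0$ be compact. Assume that $\lambda+K$ is a sum of four idempotents.
Then $\lambda=2\pm\frac2n$ for some integer $n\geq1$. Moreover:
\begin{enumerate}[(i)]
\item If $K$ has finite rank, then $\tr K\in\Z+\lambda\Z$.
\item If $K$ has infinite rank, then $n\geq2$ and $K$ has a generalized trace in $\Z+\lambda\Z$.
\end{enumerate}
\end{theo}

\noindent For singular values of polynomial decay, Definition \ref{gentrace} gives three regimes at once:

\begin{cor}
Let $\lambda=2\pm\frac2n$ with $n\geq3$, and let $K$ be compact with $s_j\asymp j^{-\alpha}$.
\begin{enumerate}[(i)]
\item If $0<\alpha<1$, then $\lambda+K$ is a sum of four idempotents.
\item If $\alpha=1$, it is such a sum iff the sequence $\bigl(\sum_{i\leq j}\langle Ke_i,e_i\rangle\bigr)_j$ is bounded.
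\item If $\alpha>1$, it is such a sum iff $\tr K\in\Z+\lambda\Z$.
\end{enumerate}
\end{cor}

\noindent Thus $\frac43+\diag(1/\sqrt j)$ and $\frac43+\diag((-1)^j/j)$ are sums of four idempotents, whereas
$\frac43+\diag(1/j)$ requires five. The usual trace does not settle the matter even in the trace class:
if $K=\diag\bigl(-c,(\frac1{j\log^2j})_{j\geq2}\bigr)$ with $c$ chosen so that $\tr K=0$, then $\frac43+K$ requires five.

One step of the proof yields the following statement on commutators. Dykema, Figiel, Weiss and Wodzicki \cite{DFWW} proved it
with three commutators.

\begin{theo}\label{twocomm}
Let $\calI$ be a proper two-sided ideal of $\calB(H)$. Every finite sum of commutators $[B,X]$, with $B\in\calB(H)$ and $X\in\calI$,
is a sum of two such commutators.
\end{theo}

\begin{Rem}
Two cases remain undecided here: the scalars $2\pm\frac2n$ perturbed by an operator of finite rank, and the operators $1+K$ and $3+K$.
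For these we prove only Theorem \ref{nec}. Our construction uses $n$ diagonal blocks and needs at least three of them.
\end{Rem}

\begin{Rem}
Several ingredients are borrowed. The two identities \eqref{two} below are those behind the symmetry of Jordan blocks in \cite{HP,dSP}.
Section \ref{sectrace} is a quantitative form of the description of commutator spaces in \cite{Kalton,DFWW}.
The sufficiency of (i) and (ii) in Theorem \ref{main} is a routine use of the commutator method of \cite{PT,WW}, and we do not claim it as new.
Lemma \ref{stair} is a triangular variant of the constructions in \cite{RS,R}.
The new points are the necessity of the trace condition and, above all, its sufficiency with no structural assumption on $K$.
\end{Rem}

\noindent The paper is organized in this way:
\begin{enumerate}[(i)]
\item Section \ref{sectrace} translates generalized traces in terms of commutators.
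\item Section \ref{secred} reduces the problem to thin operators $\lambda+K$ with $\lambda\neq2$.
\item Section \ref{secnec} proves Theorem \ref{nec}.
\item Section \ref{secsuf} derives Theorem \ref{main} from two propositions: a normal form for $K$, and a decomposition into two commutators.
\item Sections \ref{secnf} and \ref{seccomm} prove those propositions.
\end{enumerate}

\section{Additional notations}

All Hilbert spaces are separable and all operators are bounded. We write $s_j(X)$ for the singular values of $X$, and
$xy^*$ for the operator $z\mapsto\langle z,y\rangle x$. We fix a rank one projection $\p$.

Given a compact $K\neq0$, the ideal $\calJ=\calJ(K)$ that it generates consists of the operators $X$ such that
$s_j(X)=O\bigl(s_{\lceil j/q\rceil}(K)\bigr)$ for some $q$. We use this description for operators between any two spaces.
We write $X\equiv Y$ when $X-Y$ is a finite sum of commutators $[B,Z]$ with $Z\in\calJ$.
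Operators on different spaces are compared by embedding the spaces in $H$ and extending by zero.
We have $XB\equiv BX$ whenever $X\in\calJ$, even for rectangular $X$ and $B$. Therefore, inside $\calJ$:
\begin{itemize}
\item similar operators are congruent, and an operator that is similar to its opposite is congruent to $0$;
\item a finite block matrix is congruent to its block diagonal part;
\item $F\equiv(\tr F)\,\p$ when $F$ has finite rank.
\end{itemize}

Assume that $K$ has infinite rank. We call $\tau$ \textbf{negligible} when $s_j(\tau)=O(s_{qj}(K))$ for every $q$.
Negligible operators form an ideal. It depends only on $\calJ$, and it contains every sum $\sum_jx_jy_j^*$ with
$\|x_j\|\,\|y_j\|=O(2^{-j}s_{j^2}(K))$.

We will use Rosenblum's theorem: in a unital Banach algebra, if $a$ and $b$ have disjoint spectra, then $x\mapsto ax-xb$ is invertible.
In particular, a block triangular operator whose diagonal blocks have pairwise disjoint spectra is similar to its block diagonal part.

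Finally, for idempotents $P$ and $Q$, the operators $S=P+Q$ and $R=P-Q$ satisfy
\begin{equation}\label{two}
RS=(2-S)R\qquad\text{and}\qquad R^2=S(2-S).
\end{equation}

\section{Generalized traces vs commutators}\label{sectrace}

In this section, $K$ is compact of infinite rank and $\calJ=\calJ(K)$.

\begin{lemme}\label{estimate}
Let $X\equiv0$ and $q\geq1$. There is a constant $C$ such that, for every orthogonal projection $\Pi$ of finite rank $j\geq 1$,
$$|\tr(\Pi X)|\leq C\,j\,\bigl(s_{qj}(K)+\|\Pi^\perp X\Pi^\perp\|\bigr).$$
\end{lemme}

\begin{proof}
Write $X=\sum_{i=1}^l[B_i,X_i]$ with $X_i\in\calJ$. For some $M$ independent of $j$, each $X_i$ is within
$Ms_{qj}(K)$ of an operator $F_i$ of rank at most $Mj$. Let $\Pi'$ project onto the sum of the ranges of $\Pi$, of the $F_i$ and of the $F_i^*$.
Its rank is $O(j)$, and $\tr(\Pi'[B_i,F_i])=0$. Hence $\tr(\Pi'X)=O(j\,s_{qj}(K))$.
Moreover $|\tr((\Pi'-\Pi)X)|$ is at most the rank of $\Pi'$ times $\|\Pi^\perp X\Pi^\perp\|$.
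\end{proof}

\begin{lemme}\label{sqzero}
Let $h=\sum_j\lambda_jf_jf_j^*$, where $(f_j)_{j\geq1}$ is orthonormal and the $\lambda_j$ are real.
Let $(w_j)$ be a non-increasing sequence with $|\lambda_j|\leq w_j$ and $|\lambda_1+\dots+\lambda_j|\leq jw_j$ for all $j$. Then
$$h=\sum_{i=1}^{12}u_i\Delta_iv_i^*,$$
where $u_i,v_i$ are isometries defined on $\ell^2$ with $v_i^*u_i=0$, and $\Delta_i$ is a diagonal operator whose $k$-th entry has modulus
at most $2\min(w_{\lceil k/2\rceil},\|h\|)$.
\end{lemme}

\begin{proof}
We build an oriented graph on the positive integers. An edge $k\to l$ of weight $\varphi$ stands for $\varphi\,(f_kf_k^*-f_lf_l^*)$.
For $m\geq0$, set $I_m=\{2^m,\dots,2^{m+1}-1\}$, $t_m=\sum_{j<2^{m+1}}\lambda_j$ and $c_m=\min(w_{2^m},\|h\|)$.

For $k\in I_m$, draw the edges $k\to2k$ and $k\to2k+1$ with weight $t_m/2^{m+1}$, whose modulus is at most $c_m$.
Together, these edges give to each $k\in I_m$ the mean $\mu_m$ of the $\lambda_j$ over $I_m$.
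The numbers $\lambda_k-\mu_m$, $k\in I_m$, add up to $0$ and have modulus at most $2c_m$. So they can be ordered in such a way that
all partial sums have modulus at most $2c_m$. Draw a path through $I_m$ in that order, weighted by the partial sums.
All the edges together now give $\lambda_k$ to each $k$.

The edges fall into six infinite matchings: two for the paths, and four for the other edges, according to the parities of $m$ and of the target.
An edge with origin $k$ has weight at most $2\min(w_{\lceil k/2\rceil},\|h\|)$ in modulus, and in a matching the $k$-th smallest origin is at least $k$.
Finally, $f_kf_k^*-f_lf_l^*=uv^*+vu^*$ with $u=(f_k+f_l)/\sqrt2$ and $v=(f_k-f_l)/\sqrt2$.
Thus each matching yields two terms of the required form.
\end{proof}

\begin{prop}\label{equiv}
A number $r$ is a generalized trace of $K$ iff $K\equiv r\,\p$.
\end{prop}

\begin{proof}
Set $X=K-r\,e_1e_1^*$, and let $\Pi_j$ project onto the span of $e_1,\dots,e_j$. Then $\|\Pi_j^\perp X\Pi_j^\perp\|\leq s_{j+1}$.
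If $X\equiv0$, Lemma \ref{estimate} with $q=2$ gives $\tr(\Pi_jX)=O(js_{j+1})$, as required.

Conversely, assume that this estimate holds. Let $h$ be the real or imaginary part of $X$, with eigenvalues $\lambda_j$ listed by non-increasing modulus.
Let $\Pi$ project onto the span of $e_1,\dots,e_j$ and of the first $j$ eigenvectors of $h$.
Then $\tr(\Pi h)$ is within $js_{j+1}$ of $\tr(\Pi_jh)$, and within $j|\lambda_{j+1}|$ of $\lambda_1+\dots+\lambda_j$.
So Lemma \ref{sqzero} applies with $w_j=C(s_j+|\lambda_j|)$. Each $\Delta_i$ belongs to $\calJ$, and $u_i\Delta_iv_i^*\equiv\Delta_iv_i^*u_i=0$.
Hence $X\equiv0$.
\end{proof}

\section{Reducing the problem}\label{secred}

We recall the theorem of Brown and Pearcy \cite{BP}: an operator on $H$ is a commutator iff it is not of the form $\lambda+K$ with $\lambda\neq0$ and $K$ compact.

\begin{prop}\label{nonthin}
If $T$ is not thin, or if $T-2$ is compact, then $T$ is a sum of four idempotents.
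\end{prop}

\begin{proof}
We first identify $H$ with $H\oplus H$ so that the diagonal blocks of $T$ satisfy $T_{11}+T_{22}-4=XY-YX$ for some $X,Y$.
If $T-2$ is compact, any identification will do.
If $T$ is not thin, its essential numerical range has two distinct points, so we can arrange that $T_{11}$ is not thin.
Suppose that $T_{11}+UT_{22}U^*$ is thin for every unitary $U$. Then the commutator $T_{22}-UT_{22}U^*$ is thin, hence compact, for every $U$.
So $T_{22}$ is central in the Calkin algebra, hence thin, and then $T_{11}$ is thin. This contradiction gives the required identification.

Set $Z=T_{11}-1-XY$. The four operators
$$\begin{bmatrix}1&*\\0&0\end{bmatrix},\quad\begin{bmatrix}0&0\\ *&1\end{bmatrix},\quad
\begin{bmatrix}Z&Z\\1-Z&1-Z\end{bmatrix},\quad\begin{bmatrix}XY&X\\(1-YX)Y&1-YX\end{bmatrix}$$
are idempotents whatever the starred entries. Their sum has the diagonal blocks of $T$, and the stars can be chosen so that it equals $T$.
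\end{proof}

\noindent It remains to study $\lambda+K$ with $\lambda\neq2$. Replacing each idempotent $P$ with $1-P$ shows that $\lambda+K$ is a sum of four idempotents
iff $(4-\lambda)-K$ is one. We will thus be able to pass from $2+\frac2n$ to $2-\frac2n$. For a given $n$, we set
$$x_j:=\frac{2j}{n}\qquad(0\leq j\leq n-1).$$

\section{When $\lambda+K$ is a sum of four idempotents}\label{secnec}

Here we prove Theorem \ref{nec}. Assume that $\lambda+K=P_1+P_2+P_3+P_4$ with idempotents $P_i$, and that $\mu:=\lambda-2\neq0$.
Let $\calJ=\calJ(K)$, and write $X\approx Y$ for $X-Y\in\calJ$. Set
$$S=P_1+P_2,\quad S'=P_3+P_4,\quad R=P_1-P_2,\quad R'=P_3-P_4,\quad t=S-1.$$
Since $S'\approx\lambda-S$, identities \eqref{two} give
\begin{equation}\label{rel}
Rt=-tR,\quad R^2=1-t^2,\quad R't\approx(2\mu-t)R',\quad R'^2\approx1-(\mu-t)^2.
\end{equation}
The ideal $\calJ$ is not closed, so Banach algebra arguments are not available modulo $\calJ$. The next lemma gets around this.

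\begin{lemme}
Some non-zero polynomial in $t$ belongs to $\calJ$.
\end{lemme}

\begin{proof}
Set $U=R'R$ and $V=RR'$. From \eqref{rel} we get, by induction on $k$,
$$tU^k\approx U^k(t+2k\mu)\quad\text{and}\quad V^kU^k\approx q_k(t),\quad\text{where }q_k(x)=\prod_{j=0}^{2k-1}\bigl(1-(x+j\mu)^2\bigr).$$
Fix $k$ so large that $t$ and $t+2k\mu$ have disjoint essential spectra, and that $1-(t+j\mu)^2$ is a Fredholm operator for all $j\geq2k$.
By Rosenblum's theorem in the Calkin algebra, $U^k$ is compact. Hence so is $q_k(t)$.

Take $l>k$ such that $q_k(x)$ and $q_k(x-2l\mu)$ are coprime, and write $1=f(x)\,q_k(x)+g(x)\,q_k(x-2l\mu)$.
Since $q_k(t-2l\mu)\,U^l\approx U^lq_k(t)$, we obtain
$$\bigl(1-f(t)q_k(t)\bigr)\,U^l\approx g(t)\,U^l\,q_k(t).$$
The first factor is a Fredholm operator, so it is invertible modulo $\calJ$. As $U^l$ is compact, it follows that $U^l\approx C\,q_k(t)$ for some compact $C$.
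Hence $q_l(t)\approx V^lC\,q_k(t)$. On the other hand, $q_l(t)=F\,q_k(t)$ for some Fredholm operator $F$.
Then $(F-V^lC)\,q_k(t)\approx0$, and so $q_k(t)\approx0$.
\end{proof}

\begin{lemme}\label{semisimple}
One has $\mu=\pm\frac2n$ for some integer $n\geq1$. If $\mu=-\frac2n$, then $\chi(S)\in\calJ$, where $\chi(x):=\prod_{j=0}^{n-1}(x-x_j)$.
\end{lemme}

\begin{proof}
We work in the algebra $\calB(H)/\calJ$. There, $t$ is algebraic. Let $\Sigma\neq\emptyset$ be the set of roots of its minimal polynomial.
Let $\varepsilon_z$ be the spectral idempotent attached to $z$, which is zero for $z\notin\Sigma$. Call $z$ \emph{simple} when $(t-z)\varepsilon_z=0$.
By \eqref{rel}, $R\varepsilon_z=\varepsilon_{-z}R$ and $R'\varepsilon_z=\varepsilon_{2\mu-z}R'$.

If $z\neq\pm1$, then $R^2\varepsilon_z$ is invertible in the corner defined by $\varepsilon_z$.
In that case $z\in\Sigma$ iff $-z\in\Sigma$, and $z$ is simple iff $-z$ is.
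The same holds for $z$ and $2\mu-z$ when $\mu-z\neq\pm1$.

Let $z\in\Sigma$, and apply the two reflections alternately, starting with either one. As $\Sigma$ is finite, both processes must be blocked.
This gives integers $j\geq0$ and $j'\geq1$ with $z+j\mu\in\{1,-1\}$ and $z-j'\mu\in\{1,-1\}$. Hence $(j+j')\mu=\pm2$.

Assume now that $\mu=-\frac2n$. Then $j+j'=n$ and $z+j\mu=-1$, so $z=z_j:=x_j-1$ with $0\leq j\leq n-1$.
In particular $1\notin\Sigma$. Thus $R\varepsilon_{-1}=0$, hence $(1-t^2)\varepsilon_{-1}=0$, and $z_0=-1$ is simple.
Likewise $\mu-1\notin\Sigma$, and $z_{n-1}=\mu+1$ is simple.
The reflections link $z_j$ to $z_{n-j}$ for $j\geq1$, and to $z_{n-2-j}$ for $j\leq n-2$.
So they link $z_j$ to $z_{j-2}$, and $z_1$ to $z_{n-1}$. Hence every $z_j$ is simple.
\end{proof}

\noindent From now on we assume that $\lambda=2-\frac2n$. Let $\ell_0,\dots,\ell_{n-1}$ be the Lagrange polynomials for the nodes $x_j$.

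\begin{lemme}\label{lift}
There are idempotents $Q_j\approx\ell_j(S)$ with sum $1$ such that $S-\sum_jx_jQ_j$ is congruent to an integer multiple of $\p$.
If $n=1$, then $S$ has finite rank.
\end{lemme}

\begin{proof}
Since $\chi(S)$ is compact, the spectrum of $S$ is countable. Choose $0<\rho<\frac1n$ such that the circles $|x-x_j|=\rho$ avoid the spectra of $S$ and $2-S$.
For $j\geq1$, let $Q_j$ be the Riesz idempotent of $S$ for the $j$-th disc, and set $Q_0=1-\sum_{j\geq1}Q_j$.
Each $Q_j$ is a holomorphic function of $S$ that agrees with $\ell_j$ at the nodes.
So $Q_j-\ell_j(S)$ is a multiple of $\chi(S)$, and $(S-x_j)Q_j\in\calJ$.

By \eqref{two}, $RQ_j=Q_{n-j}R$ for $j\geq1$. Hence $Q_0$ commutes with $P_1$ and $P_2$, and $R$ anticommutes with $N:=\sum_{j\geq1}(S-x_j)Q_j$.
As $R^2=S(2-S)$ is invertible on $\Ker Q_0$, the operator $N$ is similar to $-N$, so $N\equiv0$.

Next, $SQ_0=P_1Q_0+P_2Q_0$ is compact. In the Calkin algebra, two idempotents with sum zero are both zero.
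So $P_1Q_0$ and $P_2Q_0$ have finite rank, and $\tr(SQ_0)\in\Z$. We conclude with $S-\sum_jx_jQ_j=N+SQ_0$.
\end{proof}

\noindent The next fact is well known for the usual trace \cite{ASS}.

\begin{lemme}\label{index}
If $Q$ and $Q'$ are idempotents with $Q\approx Q'$, then $Q-Q'$ is congruent to an integer multiple of $\p$.
\end{lemme}

\begin{proof}
The operators $\delta=Q-Q'$ and $w=1-Q-Q'$ anticommute, $\delta^2+w^2=1$, and $\delta^2$ commutes with $Q$ and $Q'$.
The Riesz idempotent $F$ of the compact operator $\delta^2$ at $1$ has finite rank, and $\tr(\delta F)=\tr(QF)-\tr(Q'F)\in\Z$.
On $\Ker F$, the operator $w$ is invertible and conjugates $\delta$ to $-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Since $\lambda-x_j=x_{n-1-j}$ and $S'\approx\lambda-S$, Lemma \ref{lift} also applies to $S'$.
It gives idempotents $Q'_j$ with $Q'_{n-1-j}\approx Q_j$. For some integer $k$, we then have
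$$K=S+S'-\lambda\equiv k\,\p+\sum_jx_j\,(Q_j-Q'_{n-1-j}).$$
By Lemma \ref{index}, $K\equiv r\,\p$ for some $r\in\Z+\frac2n\Z=\Z+\lambda\Z$.
If $K$ has finite rank, then $\calJ$ is the ideal of finite rank operators and $r=\tr K$.
Otherwise $n\geq2$ by Lemma \ref{lift}, and $r$ is a generalized trace of $K$ by Proposition \ref{equiv}.
\end{proof}

\section{When $K$ has a generalized trace in $\Z+\lambda\Z$}\label{secsuf}

We start with two statements whose proofs are postponed. In both, $L=\ell^2$, and $D=\diag(d_j)$ acts on $L$ with $d_1\geq d_2\geq\cdots>0$ and $d_j\to0$.
The space $E$ contains $L$, and $\pi:E\to L$ is the orthogonal projection.

\begin{prop}[Normal form]\label{nf}
Let $K$ be compact of infinite rank with $K\equiv r\,\p$, and let $\varepsilon>0$. For every large enough $m$, there exist:
\begin{itemize}
\item a matrix $\Phi\in\Mat_m(\C)$ with trace $r$ and $m$ distinct eigenvalues;
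\item spaces $Z$ and $E=L\oplus W\oplus W'$, with $W$ infinite-dimensional, and a surjection $y:Z\to L$ with infinite-dimensional kernel;
\item $D$ as above with $\calJ(D)=\calJ(K)$, and an operator $G=gD\pi+\tau$ on $E$, where $g\in\calB(L)$, $\tau$ is negligible, $G\equiv0$ and
$\|g\|\,d_1+\|\tau\|\leq\varepsilon$;
\end{itemize}
such that, for every $Y:L\to L\oplus W$, the operator $K$ is similar to an operator on $\C^m\oplus(L\oplus Z)\oplus E$ of the form
$$\begin{bmatrix}\Phi&*&*\\0&B_Y&*\\ *&*&G-YD\pi\end{bmatrix},\qquad\text{where }B_Y=\begin{bmatrix}D\pi Y&Dy\\0&0\end{bmatrix}.$$
\end{prop}

\begin{prop}[Two commutators]\label{comm}
Let $\calJ=\calJ(D)$. Let $G=gD\pi+\tau$ be an operator on $E$, where $g\in\calB(L)$, $\tau$ is negligible and $G\equiv0$.
Then there are $a_1,b,b'\in\calB(L)$, $a_2:L\to E$ and $b_2:E\to L$ such that $b$ is invertible, $Db=b'D$,
\begin{equation}\label{Geq}
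G=(ba_1D-a_1Db)\,\pi+b_2a_2D\pi-a_2Db_2,
\end{equation}
and $\|a_1Db\|+\|a_2Db_2\|\leq C_0\,(\|g\|\,d_1+\|\tau\|)$, where $C_0$ is an absolute constant.
\end{prop}

\noindent We need three more lemmas. The first one shows how freely $B_Y$ can be conjugated.

\begin{lemme}\label{free}
Let $\ba:L\to F$ be bounded below and $\bb:F\to L$ be onto. Assume that $\Ker\bb\cap(\im\ba)^\perp$ is infinite-dimensional.
If $\pi Y=\bb\ba$, then $B_Y$ is similar to $\ba D\bb$.
\end{lemme}

\begin{proof}
Split $(\im\ba)^\perp=F_0\oplus F_1\oplus F_2$, where $F_1$ and $F_2$ are infinite-dimensional subspaces of $\Ker\bb$.
Choose a unitary $u:F_1\to L$, and define $c:(\im\ba)^\perp\to F$ by $c(\xi_0+\xi_1+\xi_2)=\xi_0+\xi_1+\xi_2+\ba u\xi_1$.
The range of $\bb c$ is $\bb(F_0)+\bb(\im\ba)=L$, and its kernel contains $F_2$.
Hence $\bb cv=y$ for some isomorphism $v:Z\to(\im\ba)^\perp$.
The map $\Omega=\begin{bmatrix}\ba&cv\end{bmatrix}:L\oplus Z\to F$ is then invertible, and $\Omega^{-1}\ba D\bb\,\Omega=B_Y$.
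\end{proof}

\noindent For any operator $A$, the direct sum $A\oplus(2-A)$ is the sum of the two idempotents
\begin{equation}\label{pair}
\frac12\begin{bmatrix}A&\pm A\\ \pm(2-A)&2-A\end{bmatrix}.
\end{equation}

\begin{lemme}\label{finite}
Let $M\in\Mat_m(\C)$ have distinct eigenvalues and an integer trace in $[m+3,2m]$. Then $M=U_*+V_*$, where $U_*$ and $V_*$ are sums of two idempotents,
the spectrum of $U_*$ lies in $\{2\}\cup\{|z|>10\}$, and that of $V_*$ lies in $\{0,1,2\}$.
\end{lemme}

\begin{proof}
We may assume that $M$ is a companion matrix, with ones on the subdiagonal. Let $m'\in\{m,m+1\}$ be even. Take
$V_*=\left[\begin{smallmatrix}Q&v\\0&2\end{smallmatrix}\right]$, where $Q$ is a diagonal idempotent of size $m-1$ and rank $\tr M-m'-2$.
It is diagonalizable with eigenvalues in $\{0,1,2\}$, so it is a sum of two idempotents.

The matrix $M-V_*$ is a Hessenberg matrix with trace $m'$ and ones on the subdiagonal. Expanding along the last column shows that, as $v$ varies,
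its characteristic polynomial takes all values compatible with this trace.
We choose distinct roots that come in pairs $z,2-z$ of large modulus, together with the root $2$ if $m$ is odd. Then \eqref{pair} applies.
\end{proof}

\begin{lemme}\label{stair}
Let $n\geq3$ and $\lambda=2-\frac2n$. Let $A,C\in\calB(E)$ have norms less than $\frac1{2n}$. For $0\leq j\leq n-1$, define $\alpha_j$ and $\beta_j$ by
$$\alpha_{n-1}=C,\quad\alpha_1=-C,\quad\beta_0=A,\quad\beta_{n-2}=-A,$$
the other ones being zero. Let $M$ be as in Lemma \ref{finite}, and let $B\in\calB(E^{n-1})$ have diagonal blocks $\alpha_j+\beta_j$, $1\leq j\leq n-1$.
Then every operator
$$T=\begin{bmatrix}M&*&*\\0&\lambda+B&*\\ *&*&\lambda+A\end{bmatrix}$$
is a sum of four idempotents.
\end{lemme}

\begin{proof}
View $T$ as a matrix with $n+1$ diagonal blocks, labelled in the order $*,1,\dots,n-1,0$. Set $y_j=\lambda-x_j=x_{n-1-j}$.
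Write $T=U+V$, where $U$ is upper triangular with diagonal blocks $U_*$ and $x_j+\alpha_j$, and $V$ is lower triangular with diagonal blocks $V_*$ and $y_j+\beta_j$.

The diagonal blocks of $U$ have pairwise disjoint spectra, so $U$ is similar to their direct sum.
The blocks $j$ and $n-j$ add up to $2$. The block $0$ is zero and, if $n$ is even, the block $n/2$ is the identity.
By \eqref{pair}, $U$ is a sum of two idempotents.

The spectrum of the last block $\lambda+A$ of $V$ avoids $\{0,1,2\}$ and the spectra of the other blocks $y_j+\beta_j$, so this block splits off.
The block $V_*$ then splits off because of the zero entry in $T$. The remaining blocks have pairwise disjoint spectra.
So $V$ is similar to its block diagonal part. The blocks $j$ and $n-2-j$ add up to $2$.
The block $n-1$ is zero and, if $n$ is even, the block $n/2-1$ is the identity. Hence $V$ is a sum of two idempotents.
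\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Propositions \ref{nf} and \ref{comm}]
By Proposition \ref{nonthin} and Theorem \ref{nec}, only the sufficiency of (iii) is left. We may assume that $\lambda=2-\frac2n$.
By Proposition \ref{equiv}, $K\equiv r\,\p$ with $r\in\Z+\lambda\Z$.

Apply Proposition \ref{nf} with $C_0\,\varepsilon=\frac1{8n}$. There are arbitrarily large $m$ such that $\lambda m+r$ is an integer.
As $1<\lambda<2$, we can pick one for which $M:=\lambda+\Phi$ satisfies the assumptions of Lemma \ref{finite}.
Then apply Proposition \ref{comm} to $G$.

Let $w:L\to W$ be an isometry whose range has infinite codimension in $W$. For $\eta>0$, set
$$\tilde a=a_1+\eta w:L\to E\qquad\text{and}\qquad C=\tilde aDb\,\pi.$$
We take $\eta$ so small that $\|C\|\leq\frac1{4n}$. We now define a column $\ba=(\ba_j):L\to E^{n-1}$, a row $\bb=(\bb_j):E^{n-1}\to L$, and $Y$.
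\begin{itemize}
\item If $n=3$, take $(\ba_1,\bb_1)=(a_2,b_2)$, $(\ba_2,\bb_2)=(\tilde a,b\pi)$ and
$$Y=ba_1+b_2a_2+\eta wb'.$$
By \eqref{Geq}, the operator $A:=G-YD\pi$ equals $-C-a_2Db_2$. The diagonal blocks of $\ba D\bb$ are $-C-A$ and $C$.
\item If $n\geq4$, take $(\ba_1,\bb_1)=(-\tilde ab',\pi)$, $(\ba_{n-2},\bb_{n-2})=(a_2,b_2)$, $(\ba_{n-1},\bb_{n-1})=(\tilde a,b\pi)$, all other components zero, and
$$Y=ba_1-a_1b'+b_2a_2.$$
By \eqref{Geq}, the operator $A:=G-YD\pi$ equals $-a_2Db_2$. The diagonal blocks of $\ba D\bb$ are $-C$, $-A$ and $C$ in positions $1$, $n-2$ and $n-1$, and zero elsewhere.
\end{itemize}
In both cases $\pi Y=\bb\ba$ and $\|A\|<\frac1{2n}$. The column $\ba$ is bounded below because of $w$, and the row $\bb$ is onto because $b$ is invertible.
The subspace $W\ominus\im w$ of the last copy of $E$ lies in $\Ker\bb\cap(\im\ba)^\perp$.
By Lemma \ref{free}, $B_Y$ is similar to $B:=\ba D\bb$. Therefore $\lambda+K$ is similar to an operator to which Lemma \ref{stair} applies.
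\end{proof}

\section{Proof of Proposition \ref{nf}}\label{secnf}

Write $K=\sum_js_j\,e'_je_j^*$, where $(e_j)$ and $(e'_j)$ are orthonormal. Fix $\eta\in(0,\frac16)$, to be chosen at the end.

\subsection{A zero diagonal block}

Both $s_j$ and $\|K^*e_j\|$ tend to $0$. So we can choose integers $\sigma_1<\sigma_2<\cdots$ with
$$\sigma_j\geq2j\qquad\text{and}\qquad s_{\sigma_j}+\|K^*e_{\sigma_j}\|\leq\eta\,2^{-j}s_{j^2}.$$
Let $k_1<k_2<\cdots$ be the other positive integers, so that $k_j\leq2j$. Set
$$\tilde d_j=\tfrac13s_{k_j},\qquad\tilde D=\diag(\tilde d_j),\qquad\theta_j=K^*e_{\sigma_{2j}}/\tilde d_j.$$
Then $\sum_j\|\theta_j\|\leq\eta$. Define $\rho,\rho':H\to\ell^2$ by
$$(\rho x)_j=\langle x,e_{\sigma_{2j}}+\tfrac13e'_{k_j}\rangle\qquad\text{and}\qquad(\rho'x)_j=\langle x,e_{k_j}+\theta_j\rangle.$$
Let $u:\ell^2\to H$ be the isometry that maps the $j$-th basis vector to $e'_{k_j}$. Direct computation gives
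$$\rho K=\tilde D\rho'\qquad\text{and}\qquad K=3u\tilde D\rho'+\tau_0,$$
where
$$\tau_0=\sum_js_{\sigma_j}\,e'_{\sigma_j}e_{\sigma_j}^*-3\sum_je'_{k_j}(K^*e_{\sigma_{2j}})^*$$
is negligible and has norm at most $2\eta s_1$.

Let $W$ be the orthogonal complement of all the vectors $e_{\sigma_{2j}}$ and $e_{k_j}$. It is infinite-dimensional.
Set $E=\ell^2\oplus W$, and let $\tilde\pi:E\to\ell^2$ be the projection. The map
$$H\to\ell^2\oplus E,\qquad x\mapsto\bigl(\rho x,(\rho'x,P_Wx)\bigr)$$
is within $\frac13+\eta<\frac12$ of a unitary. So it is invertible, and both it and its inverse have norm at most $2$. It transforms $K$ into
$$\begin{bmatrix}0&\tilde D\tilde\pi\\ *&\tilde g\tilde D\tilde\pi+\tilde\tau\end{bmatrix},$$
where $\tilde g:\ell^2\to E$ has norm at most $6$, and $\tilde\tau$ is negligible with norm at most $8\eta s_1$.
For any $\tilde Y:\ell^2\to E$, conjugation by $\left[\begin{smallmatrix}1&0\\ \tilde Y&1\end{smallmatrix}\right]$ shows that $K$ is similar to
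\begin{equation}\label{moved}
\begin{bmatrix}\tilde D\tilde\pi\tilde Y&*\\ *&(\tilde g-\tilde Y)\tilde D\tilde\pi+\tilde\tau\end{bmatrix}.
\end{equation}

\subsection{Splitting off $\Phi$ and $Z$}

The operators $\tilde D$ and $\tilde g\tilde D$ are compact. So we can choose infinitely many basis vectors of $\ell^2$, the $j$-th one having index at least $2j$,
whose closed span $Z$ is such that $\tilde DP_Z$ and $P_Z\tilde g\tilde D$ are negligible with norm at most $\eta$.
Among the remaining basis vectors, the first $m$ span a copy of $\C^m$, and the others span $L$.
Thus $\ell^2=\C^m\oplus L\oplus Z$ and $E=L\oplus W\oplus W'$, with $W'=\C^m\oplus Z$.
We write $P_m,P_L,P_Z,P_W$ for the coordinate projections, in $\ell^2$ as well as in $E$.

Let $D$ be the restriction of $\tilde D$ to $L$. Its entries satisfy $\frac13s_{4(m+j)}\leq d_j\leq\frac13s_{m+j}$, so $\calJ(D)=\calJ(K)$.
Choose a coisometry $y:Z\to L$ with infinite-dimensional kernel.

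By compactness, the matrix $\Gamma=P_m\tilde g\tilde DP_m$ has trace $o(m)$. For large $m$, there is therefore $\delta\in\Mat_m(\C)$ with $\|\delta\|\leq\eta$
such that $\Gamma+\delta$ has trace $r$ and distinct eigenvalues. Given $Y:L\to L\oplus W$, we apply \eqref{moved} to
$$\tilde Y=(P_m+P_W)\,\tilde g+\delta\tilde D^{-1}P_m+yP_Z+YP_L.$$
On $\C^m\oplus(L\oplus Z)$, the first diagonal block of \eqref{moved} is $\left[\begin{smallmatrix}\Phi&*\\0&B_Y\end{smallmatrix}\right]$,
where $\Phi=\tilde D(\Gamma+\delta)\tilde D^{-1}$ on $\C^m$. The second one is $gD\pi+\tau-YD\pi$, where $g=P_L\tilde gP_L$ and
$$\tau=P_L\tilde g\tilde DP_m-\delta P_m+(P_L\tilde g-y)\tilde DP_Z+P_Z\tilde g\tilde D\tilde\pi+\tilde\tau.$$
The first two terms of $\tau$ have finite rank, so $\tau$ is negligible. Moreover
$$\|g\|\,d_1+\|\tau\|\leq6d_1+\|P_L\tilde g\tilde D\|+(9+8s_1)\,\eta.$$
The first two terms on the right tend to $0$ as $m\to\infty$. Choosing $\eta$ small and then $m$ large gives the bound $\varepsilon$.

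Finally, take $Y=0$ and set $G=gD\pi+\tau$. As $B_0$ has zero diagonal blocks, $K\equiv(\tr\Phi)\,\p+G=r\,\p+G$. Hence $G\equiv0$. \qed

\section{Proof of Proposition \ref{comm}}\label{seccomm}

The first commutator will remove all but a thin set of columns of $G$. What is left has such small singular values that the second commutator can absorb it.
Below, $C$ denotes absolute constants, whereas the constants in $O(\cdot)$ may depend on all the data.

Set $N=400$. Cut the positive integers into consecutive segments of length $N$, and color the segments cyclically with $1,\dots,24$.
Let $(\xi_j)$ be the basis of $L$, and let $L_i$ be spanned by the $\xi_j$ of color $i$. We identify $L_i$ with $\ell^2$ in increasing order.
The $k$-th entry of $D_i:=D_{|L_i}$ is then at least $d_{24k+24N}$. For $j$ of color $i$, set
$$b\,\xi_j=3i\,\xi_j+\frac{d_j}{d_{j-1}}\,\xi_{j-1}\qquad\text{and}\qquad b'\xi_j=3i\,\xi_j+\xi_{j-1},$$
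where the second terms are omitted when $j$ is the first element of its segment.
Then $Db=b'D$. On $L_i$, both $b-3i$ and $b'-3i$ are contractions, so $b$ is invertible. For every $a\in\calB(L)$,
$$[b,aD]=(ba-ab')\,D.$$

\subsection{Removing most columns}

For $a\in\calB(L)$ and $1\leq c\leq N$, let $a^{(c)}:\ell^2\to L$ consist of the columns of $a$ that are in position $c$ in their segment.
Let $z$ be the diagonal operator on $\ell^2$ whose $k$-th entry is three times the color of the $k$-th segment. For $c\geq2$,
$$(ba-ab')^{(c)}=b\,a^{(c)}-a^{(c)}z-a^{(c-1)}.$$
Define $a$ by $a^{(N)}=0$ and $a^{(c-1)}=b\,a^{(c)}-a^{(c)}z-g^{(c)}$. Then $\|a\|\leq C\|g\|$, and the only non-zero columns of $g':=g-(ba-ab')$
are the first ones of the segments. Hence $s_j(g'D)\leq\|g'\|\,d_{N(j-1)+1}$. Set
$$G':=G-[b,aD]\,\pi=g'D\pi+\tau.$$
Then $G'\equiv0$ and $\|G'\|\leq C(\|g\|\,d_1+\|\tau\|)$.

\subsection{Absorbing the remainder}

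Let $h$ be the real or imaginary part of $G'$, with eigenvalues $\lambda_j$ listed by non-increasing modulus. We have $h\equiv0$.
Since $\tau$ is negligible, $s_{4j-3}(h)=O(d_{N(j-1)+1})$, and so $\lambda_j=O(d_{60j})$.
Lemma \ref{estimate}, applied with $D$ in place of $K$ and $q=60$, then gives $\lambda_1+\dots+\lambda_j=O(j\,d_{60j})$.

We apply Lemma \ref{sqzero} to both choices of $h$, with $w_j$ a multiple of $d_{60j}$. This yields
$$-G'=\sum_{i=1}^{24}u_i\Delta_iv_i^*,$$
where $u_i,v_i:\ell^2\to E$ are isometries with $v_i^*u_i=0$, and $\Delta_i$ is diagonal with $\|\Delta_i\|\leq2\|G'\|$ and $k$-th entry $O(d_{30k})$.
In particular $\Delta_iD_i^{-1}$ is bounded.

Let $a_2:L\to E$ equal $u_i\Delta_iD_i^{-1}$ on $L_i$, and let $b_2:E\to L$ have components $v_i^*:E\to L_i$. Then $a_2Db_2=-G'$.
With respect to $L=\bigoplus_iL_i$, the operator $b_2a_2$ has zero diagonal blocks. The blocks of $b_2a_2D$ are the $v_i^*u_j\Delta_j$, so $\|b_2a_2D\|\leq C\|G'\|$.

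\subsection{Removing the cross terms}

For $i\neq j$, each of the maps $x\mapsto bx-xb'$ and $x\mapsto bx-xb$, on operators from $L_j$ to $L_i$, is within $2$ of the scalar $3(i-j)$.
So it has an inverse of norm at most $1$. Hence there is $a'\in\calB(L)$ with zero diagonal blocks such that $ba'-a'b'=-b_2a_2$.
Then $[b,a'D]=-b_2a_2D$, which in turn gives $\|a'D\|\leq C\|G'\|$.

With $a_1:=a+a'$, we get
$$[b,a_1D]\,\pi+b_2a_2D\pi-a_2Db_2=[b,aD]\,\pi+G'=G.$$
This is \eqref{Geq}, and the norm estimate follows from the bounds on $a$, $a'D$ and $G'$.
Proposition \ref{comm} is proved, and with it Theorem \ref{main}. \qed

\begin{proof}[Proof of Theorem \ref{twocomm}]
If $\calI$ contains only operators of finite rank, it suffices to recall that a complex matrix with trace zero is a commutator.
Otherwise $\calI$ contains an injective positive operator $D_0$. Given $G=\sum_i[B_i,X_i]$ with $X_i\in\calI$, set
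$$D=\Bigl(D_0^2+G^*G+\sum_iX_i^*X_i\Bigr)^{1/2}\in\calI.$$
This operator is compact, positive and injective. We have $X_i\in\calJ(D)$, and $G=gD$ for some bounded $g$.
Proposition \ref{comm}, with $E=L=H$ and $\tau=0$, gives $G=[b,a_1D]+[b_2,a_2D]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASS} J. Avron, R. Seiler, B. Simon, The index of a pair of projections,
\emph{J. Funct. Anal.} \textbf{120} (1994), 220--237.
\bibitem{BES} H. Bart, T. Ehrhardt, B. Silbermann, Zero sums of idempotents in Banach algebras,
\emph{Integral Equations Operator Theory} \textbf{19} (1994), 125--134.
\bibitem{BP} A. Brown, C. Pearcy, Structure of commutators of operators,
\emph{Ann. of Math.} \textbf{82} (1965), 112--127.
\bibitem{DFWW} K. Dykema, T. Figiel, G. Weiss, M. Wodzicki, Commutator structure of operator ideals,
\emph{Adv. Math.} \textbf{185} (2004), 1--79.
\bibitem{HP} R. E. Hartwig, M. S. Putcha, When is a matrix a difference of two idempotents?,
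\emph{Linear Multilinear Algebra} \textbf{26} (1990), 267--277.
\bibitem{Kalton} N. J. Kalton, Trace-class operators and commutators,
\emph{J. Funct. Anal.} \textbf{86} (1989), 41--74.
\bibitem{PT} C. Pearcy, D. Topping, Sums of small numbers of idempotents,
\emph{Michigan Math. J.} \textbf{14} (1967), 453--465.
\bibitem{R} V. I. Rabanovich, On the decomposition of an operator into a sum of four idempotents,
\emph{Ukrainian Math. J.} \textbf{56} (2004), 512--519.
\bibitem{RS} V. I. Rabanovich, Yu. S. Samoilenko, When a sum of idempotents or projections is a multiple of the identity,
\emph{Funct. Anal. Appl.} \textbf{34} (2000), 311--313.
\bibitem{dSP} C. de Seguins Pazzis, On linear combinations of two idempotent matrices over an arbitrary field,
\emph{Linear Algebra Appl.} \textbf{433} (2010), 625--636.
\bibitem{WW} J.-H. Wang, P. Y. Wu, Sums of square-zero operators,
\emph{Studia Math.} \textbf{99} (1991), 115--127.
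\bibitem{Wu} P. Y. Wu, Additive combinations of special operators,
\emph{Banach Center Publ.} \textbf{30} (1994), 337--361.
\end{thebibliography}

\end{document}
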